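\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{THM}{Theorem}

\newcommand{\qed}{\hfill$\Box$\par}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\K}{\mathbb{C}(q)}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\oD}{\overline{\mathcal{D}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\wh}{\widehat}

\begin{document}
\begin{center}
\textbf{\Large Demazure Modules of Arbitrary Highest Weight\\[1mm]
for Generalized Kac--Moody Algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
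\end{center}
\begin{quote}
\begin{center}
\textbf{Abstract}
\end{center}
Let $\g$ be a symmetrizable generalized Kac--Moody algebra, and $\W$ the
monoid generated by its real and imaginary simple reflections. We attach a
Demazure module $V_w(\lambda)$ to every $w\in\W$ and every dominant integral
weight $\lambda$. This extends a family introduced by Ishii under a
restrictive condition on $(w,\lambda)$. We show that each $V_w(\lambda)$ is
spanned by global basis elements, and give a formula for its character.
We also determine the expressions of $w$ for which Ishii's product formula holds for all $\lambda$.
\end{quote}

\section{Introduction}
The characters of Demazure modules over a Kac--Moody algebra were computed
by Kumar ([\textbf{Kum}]) and Mathieu ([\textbf{M}]).
In the symmetrizable case, Kashiwara ([\textbf{Kas1}]) proved that the quantized
Demazure modules are spanned by global basis elements, and Littelmann
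([\textbf{Li}]) described their characters by the initial directions of
Lakshmibai--Seshadri paths.

For a generalized Kac--Moody algebra $\g$, crystal bases and global bases are due
to Jeong, Kang and Kashiwara ([\textbf{JKK}]), and a path model is due to Joseph and
Lamprou ([\textbf{JL}]). Ishii ([\textbf{I1}]) introduced a monoid $\W$ with generators
$r_i$, $i\in I=I^{re}\sqcup I^{im}$, which plays the role of the Weyl group, and embedded this path
model into that of an auxiliary Kac--Moody algebra. In [\textbf{I2}], he studied the
submodule $U_q^+(\g)V(\lambda)_{w\lambda}$ of the irreducible module $V(\lambda)$,
for $\lambda\in P^+$ and $w=r_{i_l}\cdots r_{i_1}\in\W$ such that
\begin{equation}\label{cond}
\alpha_{i_s}^\vee(r_{i_{s-1}}\cdots r_{i_1}\lambda)=1
\quad\text{whenever } i_s\in I^{im}.
\end{equation}
He proved that it is spanned by global basis elements ([\textbf{I2}, Theorem 3]), and that
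its character is given by a product of operators ([\textbf{I2}, Theorem 4]).
We know of no result that goes beyond (\ref{cond}). This condition is strong. For
$i\in I^{im}$, it excludes $r_i$ as soon as $\alpha_i^\vee(\lambda)\ge2$. For every $\lambda$,
it excludes $r_i^2$ if $a_{ii}<0$, and $r_ir_jr_i$ if $a_{ij}\ne0$.
The purpose of this paper is to treat all pairs $(w,\lambda)$.

Two obstructions appear when (\ref{cond}) is dropped. First, the module
$U_q^+(\g)V(\lambda)_{w\lambda}$ need not have a character of Demazure type
(Example \ref{ex1}). We therefore start from the other standard description of
Demazure modules. For a reduced expression $w=r_{i_l}\cdots r_{i_1}$ and a highest weight
vector $u_\lambda$, we set
\begin{equation}\label{def}
V_w(\lambda):=\sum_{\substack{n_1,\ldots,n_l\ge0\\ n_s\le1\text{ if }i_s\in I^{im}}}
\K\,f_{i_l}^{n_l}\cdots f_{i_1}^{n_1}u_\lambda .
\end{equation}
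By [\textbf{I2}, \S4.1 and Proposition 4.3.1\,(1)], every module considered in
[\textbf{I2}] is of this form. Second, no operator attached to an imaginary root can
produce these characters one letter at a time (Example \ref{ex2}). We instead
cut the crystal into atoms indexed by $\W$, and compute the character of each atom.

Let us state the results. Our tool is a Kac--Moody algebra $\wh\g$ with
infinitely many copies of each imaginary index (see \S2.2). The idea is Ishii's, and
$\wh\g$ is a small modification of his algebra. He obtained an embedding of crystals for all
$\lambda$ ([\textbf{I1}]), and an embedding of modules for his Demazure modules
([\textbf{I2}, Corollary 4.6.2]). We embed the whole of $V(\lambda)$.
For a word $\bi$ in $I$, let $\wh\bi$ be obtained by numbering the occurrences of each
imaginary letter from the right. Write $F_\bi$ and $\widetilde F_\bi$ for the corresponding monomials in
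the generators $f_i$ and in the Kashiwara operators $\tilde f_i$.

\begin{THM}\label{thm1}
For every $\lambda\in P^+$, there is an injective linear map $\Psi$ from $V(\lambda)$ to the
irreducible $U_q(\wh\g)$-module $\wh V(\wh\lambda)$ such that
$$\Psi(F_\bi u_\lambda)=F_{\wh\bi}\,\wh u,\qquad
\Psi(\widetilde F_\bi u_\lambda)=\widetilde F_{\wh\bi}\,\wh u
\qquad\text{for all words }\bi,$$
where $\wh u$ is the highest weight vector. It commutes with $e_j$ and $f_j$ for $j\in I^{re}$,
induces an injection $\Psi:B(\lambda)\to\wh B(\wh\lambda)$ of crystal bases, and
satisfies $\Psi(G(b))=\wh G(\Psi b)$ for all $b\in B(\lambda)$. Here $G$ and $\wh G$ denote the global bases.
\end{THM}

Write $v\preceq w$ if an expression for $v$ arises from a reduced expression for
$w$ by deleting letters (see \S2.3).

\begin{THM}\label{thm2}
For every $\lambda\in P^+$, there is a map $\kappa:B(\lambda)\to\W$ with the following
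property. For every $w\in\W$, the space $V_w(\lambda)$ is a finite-dimensional
$U_q^+(\g)$-submodule of $V(\lambda)$, independent of the reduced expression, and
$$V_w(\lambda)=\bigoplus_{b\in B(\lambda),\ \kappa(b)\preceq w}\K\,G(b).$$
\end{THM}

Define operators on $\mathbb{Z}[P]$ as follows. For $j\in I^{re}$, set
$$\D_j(e^\mu):=\frac{e^\mu-e^{r_j\mu-\alpha_j}}{1-e^{-\alpha_j}},\qquad \oD_j:=\D_j-1.$$
For $i\in I^{im}$ and $a\ge1$, set $\oD_i(e^\mu):=0$ and $\D_i^{(a)}(e^\mu):=e^\mu$ if
$\alpha_i^\vee(\mu)=0$, and otherwise set
$$\oD_i(e^\mu):=e^{\mu-\alpha_i},\qquad \D_i^{(a)}(e^\mu):=\sum_{m=0}^ae^{\mu-m\alpha_i}.$$
The operators $\D_i^{(a)}$ are those of [\textbf{I2}]. For a reduced expression
$v=r_{i_l}\cdots r_{i_1}$, put $\oD_v:=\oD_{i_l}\cdots\oD_{i_1}$. If $v$ lies in the
group $\W_{re}$ generated by the real reflections, put also $\D_v:=\D_{i_l}\cdots\D_{i_1}$.

\begin{THM}\label{thm3}
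Let $\lambda\in P^+$ and $w\in\W$.
\begin{itemize}
\item[(1)] For each $v\in\W$, the character of $\kappa^{-1}(v)$ is $\oD_v(e^\lambda)$. Hence
$$\ch V_w(\lambda)=\sum_{v\preceq w}\oD_v(e^\lambda),$$
and every summand has nonnegative coefficients.
\item[(2)] Let $w=w_kr_{i_k}^{a_k}\cdots w_1r_{i_1}^{a_1}w_0$ be a reduced expression, with
$w_s\in\W_{re}$, $i_s\in I^{im}$ and $a_s\ge1$. If $i_1,\ldots,i_k$ are distinct, then
\begin{equation}\label{prod}
\ch V_w(\lambda)=\D_{w_k}\D_{i_k}^{(a_k)}\cdots\D_{w_1}\D_{i_1}^{(a_1)}\D_{w_0}(e^\lambda).
\end{equation}
If some $i$ occurs more than once among $i_1,\ldots,i_k$, then (\ref{prod}) fails whenever
$\alpha_i^\vee(\lambda)>0$.
\end{itemize}
\end{THM}

Theorems 3 and 4 of [\textbf{I2}] are special cases of Theorem \ref{thm2} and
Theorem \ref{thm3}\,(2), respectively. Part (1) covers in addition arbitrary repetitions of
imaginary letters. Proposition \ref{rec} turns it into a recursion with one correction term.

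Finally, we return to the modules generated by a weight space. Although a Demazure formula
fails for them in general, compatibility with the global basis persists well beyond (\ref{cond}).

\begin{THM}\label{thm4}
Let $\mu$ be a weight of $V(\lambda)$, and $\nu$ the dominant weight in $\W_{re}\mu$. Then
$U_q^+(\g)V(\lambda)_\mu$ is spanned by global basis elements in each of the following cases:
\begin{itemize}
\item[(a)] $\mu=\nu$;
\item[(b)] $e_jV(\lambda)_\nu=0$ for all $j\in I^{re}$;
\item[(c)] $\g$ has at most one real simple root.
\end{itemize}
\end{THM}

The weights $w\lambda$ of [\textbf{I2}] fall under (b), by [\textbf{I2}, Lemma 4.1.1 and \S4.4].
By (c), for the Monster Lie algebra, [\textbf{I2}, Theorem 3] holds with its original definition
and with no condition on $(w,\lambda)$. We do not know whether Theorem \ref{thm4} holds for
all $\g$ and $\mu$; Theorems \ref{thm1}--\ref{thm3} do not depend on this question.

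The paper is organized as follows. Section 2 collects the facts we use about $\g$, $\wh\g$
and $\W$. Section 3 proves Theorem \ref{thm1}. In Section 4, we construct $\kappa$ and study its
fibers. Section 5 contains the proofs of Theorems \ref{thm2}--\ref{thm4}.

\section{Preliminaries}
\subsection{Generalized Kac--Moody algebras}
We work in the setting of [\textbf{JKK}, \textbf{I2}]. Thus $I$ is a countable set, and
$A=(a_{ij})_{i,j\in I}$ is an integer matrix with $a_{ii}\in\{2,0,-2,-4,\ldots\}$,
with $a_{ij}\le0$ for $i\ne j$, and with $d_ia_{ij}=d_ja_{ji}$ for some positive integers $d_i$.
An index $i$ is \textit{real} if $a_{ii}=2$, and \textit{imaginary} otherwise. The simple roots
$\alpha_i\in P$ are linearly independent, and $\alpha_i^\vee(\alpha_j)=a_{ij}$. We write $P^+$ for the set of
dominant integral weights, and $Q^+:=\sum_i\mathbb{Z}_{\ge0}\alpha_i$. The algebra $U_q(\g)$ over
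$\K$ has generators $e_i,f_i,q^h$, and $U^+:=U_q^+(\g)$ is the subalgebra generated by the $e_i$.
Quantum integers $[n]_i$ are taken with respect to $q^{d_i}$. For real $j$, set $f_j^{(n)}:=f_j^n/[n]_j!$.

Fix $\lambda\in P^+$, and abbreviate $V:=V(\lambda)$, $B:=B(\lambda)$ and $u:=u_\lambda$.
We use the following facts, which include the Kac--Moody case $I^{im}=\emptyset$.

\begin{itemize}
\item[(V1)] ([\textbf{Kan}], [\textbf{JKK}, \S1 and Proposition 2.2].) The space $V$ is the quotient of
the free algebra on the $f_i$ by the sum of two ideals. The first is the two-sided ideal generated by
$$\sum_{n=0}^{1-a_{jk}}(-1)^nf_j^{(1-a_{jk}-n)}f_kf_j^{(n)}\ \ (j\in I^{re},\ k\ne j),\qquad
f_if_k-f_kf_i\ \ (i\ne k,\ a_{ik}=0).$$
The second is the left ideal generated by $f_j^{\alpha_j^\vee(\lambda)+1}$ for $j\in I^{re}$, and by $f_i$ for
$i\in I^{im}$ with $\alpha_i^\vee(\lambda)=0$.

\item[(V2)] ([\textbf{JKK}, Lemma 2.5 and Corollary 3.8].) For each $i$, the module $V$ is a direct sum of
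irreducible modules over the subalgebra generated by $e_i$, $f_i$ and the $q^h$. For real $i$, they are
finite-dimensional. For imaginary $i$, a summand with highest weight vector $v$ is one-dimensional if
$\alpha_i^\vee(\wt v)=0$. Otherwise $\alpha_i^\vee(\wt v)>0$, the summand has basis $\{f_i^nv\}_{n\ge0}$, and
$e_if_i^{n+1}v$ is a nonzero multiple of $f_i^nv$.

\item[(V3)] ([\textbf{JKK}, \S4 and Theorem 7.1].) Let $L$ be the span of the vectors $\widetilde F_\bi u$ over
the ring of rational functions regular at $q=0$. Their nonzero classes form the basis $B$ of $L/qL$.
For imaginary $i$, we have $\tilde f_i=f_i$; moreover $\tilde f_ib\ne0$ if and only if
$\alpha_i^\vee(\wt b)>0$, and in that case $\tilde f_ib$ determines $b$.

\item[(V4)] ([\textbf{JKK}, Theorem 9.3].) Let $V^{\mathbf A}$ be the $\mathbb{C}[q,q^{-1}]$-span of the monomials in
$f_j^{(n)}$ ($j$ real) and $f_i$ ($i$ imaginary) applied to $u$. The bar involution of $V$ sends $q$ to $q^{-1}$
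and fixes every $F_\bi u$. For $b\in B$, there is a unique bar-invariant $G(b)\in V^{\mathbf A}\cap L$ whose
class is $b$. These elements form a basis of $V$.
\end{itemize}
It follows from (V2) that, for all $i\in I$ and $\xi\in P$,
\begin{equation}\label{surj}
\alpha_i^\vee(\xi)>0\quad\Longrightarrow\quad e_iV_{\xi-\alpha_i}=V_\xi .
\end{equation}
Also, for a weight vector $v$, for $i,k\in I$ and for $n\ge1$, the defining relations give
\begin{equation}\label{comm}
e_kf_i^nv\in f_i^ne_kv+\K f_i^{n-1}v .
\end{equation}

\subsection{The Kac--Moody algebra $\wh\g$}
Set $\wh I:=I^{re}\sqcup(I^{im}\times\mathbb{Z}_{\ge1})$, and let $p:\wh I\to I$ be the projection.
We call $x\in\wh I$ real or imaginary according as $p(x)$ is. Define
$$\wh a_{xy}:=\begin{cases}2&\text{if }x=y,\\
a_{p(x)p(y)}&\text{if }p(x)\ne p(y),\\
-1&\text{if }x\ne y\text{ and }p(x)=p(y).\end{cases}$$
This is a generalized Cartan matrix, symmetrized by $\wh d_x:=d_{p(x)}$. In [\textbf{I1}, \textbf{I2}] the
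third entry is $a_{p(x)p(x)}$. We need it to be nonzero, so that two copies of an imaginary index
never commute.

Let $\wh\g$ be the associated Kac--Moody algebra, with linearly independent simple roots $\wh\alpha_x$, and with
Weyl group $\wh W=\langle s_x\mid x\in\wh I\rangle$. Choose a dominant integral weight $\wh\lambda$ with
$\wh\alpha_x^\vee(\wh\lambda)=\alpha_{p(x)}^\vee(\lambda)$ for all $x$. We write $\wh V$, $\wh u$, $\wh L$, $\wh B$, $\wh G$ for
the objects of \S2.1 attached to $\wh\lambda$. Each statement below involves only finitely many simple roots of $\wh\g$,
so results for algebras of finite rank apply.

For a word $\bi=(i_l,\ldots,i_1)$ in $I$, the word $\wh\bi$ in $\wh I$ is obtained by replacing the $m$-th
occurrence from the right of each $i\in I^{im}$ by $(i,m)$. A \textit{subword} is obtained by deleting any set of
letters, and juxtaposition denotes concatenation. For $\beta=\sum c_i\alpha_i\in Q^+$, set
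$$\wh\beta:=\sum_{j\in I^{re}}c_j\wh\alpha_j+\sum_{i\in I^{im}}\sum_{m=1}^{c_i}\wh\alpha_{(i,m)} .$$
If $\bi$ has weight $\beta=\sum_s\alpha_{i_s}$, then $\wh\bi$ has weight $\wh\beta$.

\subsection{The monoid $\W$}
The monoid $\W$ of [\textbf{I1}, Definition 2.2.1] is generated by $r_i$, $i\in I$. Its relations are the
Coxeter relations among the $r_j$, $j\in I^{re}$, together with $r_ir_k=r_kr_i$ for $i\in I^{im}$, $k\ne i$ and
$a_{ik}=0$. It acts on $P$ by $r_i\mu=\mu-\alpha_i^\vee(\mu)\alpha_i$. Put $R_\bi:=r_{i_l}\cdots r_{i_1}$. A word is
\textit{reduced} if it is a shortest word for its element $w$, and its length is then denoted by $\ell(w)$.
For $i\in I^{im}$, all words for $w$ contain $i$ the same number $c_i(w)$ of times.

A \textit{move} on a word in $I$ or $\wh I$ is either a braid move involving two real letters, or the
interchange of two adjacent distinct letters whose Cartan entry is zero. The next lemma is a variant of
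[\textbf{I1}, Lemma 2.2.5]. There the target is a different Coxeter group, so we give a proof.
For the standard facts on Coxeter groups, see [\textbf{BB}, Chapters 1--3].

\begin{lem}\label{cox}
\begin{itemize}
\item[(1)] Sending $w=R_\bi$ to the element $\wh w\in\wh W$ represented by $\wh\bi$ defines an injective,
length-preserving map $\W\to\wh W$.
\item[(2)] Any two reduced words for $w\in\W$ are connected by moves.
\item[(3)] Every word $\bi$ has a subword that is a reduced word for $R_\bi$.
\end{itemize}
\end{lem}
\textbf{Proof.}
Applying a defining relation of $\W$ to $\bi$ changes $\wh\bi$ by a relation of $\wh W$, so the map is well defined.
Call a word in $\wh I$ \textit{plain} if no imaginary letter occurs twice in it. Every $\wh\bi$ is plain, and $p$ sends moves to moves.

We claim that any two plain reduced words $x\bx$ and $y\by$ for the same $z\in\wh W$ are connected by moves.
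We use induction on the length, and may assume $x\ne y$. Then $s_xs_y$ has finite order $m$, and $z=z_0z'$ with
lengths adding, where $z_0$ is the longest element of $\langle s_x,s_y\rangle$. Since $z'\le s_xz$ in the Bruhat order,
$z'$ has a reduced word $\mathbf z$ that is a subword of $\bx$; thus $\mathbf z$ is plain. Consider the reduced words
$$(x,y,x,\ldots)\,\mathbf z\quad\text{and}\quad(y,x,y,\ldots)\,\mathbf z$$
for $z$, each beginning with $m$ alternating letters. All reduced words for a given element use the same set of letters.
If $x$ is imaginary, it does not occur in $\bx$, and hence it occurs in no reduced word for $s_xz$.
This forces $m=2$, and $x$ does not occur in $\mathbf z$. The same holds for $y$. So the two displayed words are
plain and differ by one move. By induction they are connected to $x\bx$ and $y\by$, respectively. This proves the claim.

Suppose that $\wh\bi$ is not reduced. It has a right segment $x\bx$ that is not reduced, with $\bx$ reduced.
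By the exchange property, deleting one letter of $\bx$ gives a word $\bx'$ such that $x\bx'$ and $\bx$ are reduced
words for the same element. Then $x$ occurs in $\bx$, so $x$ is real and $x\bx'$ is plain. The claim gives
$R_{p(x\bx)}=r_x^2R_{p(\bx')}=R_{p(\bx')}$. Hence a proper subword of $\bi$ represents $R_\bi$.

By iteration, every $\bi$ has a subword $\bk$ such that $R_\bk=R_\bi$ and $\wh\bk$ is reduced.
Conversely, if $\wh\bk$ is reduced, then so is $\bk$, because the map is well defined.
This proves (3), and shows that the map preserves length. Injectivity and (2) now follow from the claim. \qed

\vspace{2mm}
For $v\in\W$, we have
\begin{equation}\label{lift}
\wh{r_jv}=s_j\wh v\ \ (j\in I^{re}),\qquad \wh{r_iv}=s_{(i,\,c_i(v)+1)}\wh v\ \ (i\in I^{im}).
\end{equation}
In particular, for imaginary $i$, the map $v\mapsto r_iv$ is injective and raises the length by one.

Set $\W(\bi):=\{R_\bk\mid\bk\text{ is a subword of }\bi\}$. A move does not change this set; for a braid move,
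the subwords of either side represent the whole dihedral group. Hence we may define $v\preceq w$ to mean that
$v\in\W(\bi)$, where $\bi$ is any reduced word for $w$. By Lemma \ref{cox}\,(3), this is a partial order, and
each $\W(\bi)$ is closed downward. The Bruhat order of [\textbf{I1}] implies $\preceq$, but not conversely
(see [\textbf{I2}, \S2.3]).

\subsection{Demazure crystals for $\wh\g$}
For a word $\bx=(x_l,\ldots,x_1)$ in $\wh I$, let $\wh W(\bx)$ be the set of elements represented by its subwords, and set
$$\wh V_\bx:=\sum_{n_s\ge0}\K f_{x_l}^{n_l}\cdots f_{x_1}^{n_1}\wh u,\qquad
\wh B_\bx:=\{\tilde f_{x_l}^{n_l}\cdots\tilde f_{x_1}^{n_1}\wh u\bmod q\wh L\mid n_s\ge0\}\setminus\{0\}.$$
An $x$\textit{-string} is a maximal sequence $b_0,\ldots,b_n$ in the crystal with $b_t=\tilde f_x^tb_0$; we call $b_0$ its top.

\begin{prop}\label{KM}
There is a map $\wh\kappa:\wh B\to\wh W$ such that the following hold.
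\begin{itemize}
\item[(1)] For every word $\bx$, we have $\wh V_\bx=\bigoplus_{b\in\wh B_\bx}\K\wh G(b)$ and
$\wh B_\bx=\wh\kappa^{-1}(\wh W(\bx))$.
\item[(2)] Let $b_0,\ldots,b_n$ be an $x$-string, and $z:=\wh\kappa(b_0)$. Then $s_xz>z$, and
$\wh\kappa(b_1)=\cdots=\wh\kappa(b_n)\in\{z,s_xz\}$.
\end{itemize}
\end{prop}
\textbf{Proof.}
Suppose first that $\bx$ is a reduced word for $z$. Then $\wh W(\bx)=\{z'\mid z'\le z\}$. By
[\textbf{Kas1}, Corollary 3.2.2 and Proposition 3.2.3], $\wh V_\bx$ and $\wh B_\bx$ depend only on $z$, and the first
equality in (1) holds. Identify $\wh B$ with the crystal of Lakshmibai--Seshadri paths ([\textbf{Jo}, \textbf{Kas2}]).
Let $\wh\kappa(b)$ be the shortest element that sends $\wh\lambda$ to the initial direction of $b$. The second
equality is then the description of Demazure crystals in [\textbf{Li}, \S5]; see also [\textbf{JaL}, \S2.2].

For an arbitrary word $\bx$, the objects $\wh V_\bx$, $\wh B_\bx$, $\wh W(\bx)$ are those of some reduced word, by induction.
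Indeed, if $\by$ is reduced and $x\by$ is not, we may assume that $\by$ begins with $x$, and then prefixing $x$
changes none of the three. This proves (1).

For (2), suppose that $z$ has a reduced word $x\by$. Then $b_0\in\wh B_{x\by}$, and so $b_0\in\wh B_\by$ because $b_0$ is a top.
This contradicts (1). Hence $s_xz>z$, and (1) gives $\wh\kappa(b_t)\le s_xz$ for all $t$. By
[\textbf{Kas1}, Proposition 3.3.5], a Demazure crystal meets a string in the empty set, in its top, or in the whole
string. So $b_1,\ldots,b_n$ have a common value $z'$ of $\wh\kappa$, and $z\le z'\le s_xz$. \qed

\section{Embedding of highest weight modules}
\subsection{Construction of the embedding}
Fix $\beta=\sum c_i\alpha_i\in Q^+$, and let $\bx$ be a word in $\wh I$ of weight $\wh\beta$. The \textit{type} of $\bx$
records, for each $i\in I^{im}$, the order in which $(i,1),\ldots,(i,c_i)$ occur in $\bx$. For each type $\sigma$,
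the map $p$ is a bijection from the words of type $\sigma$ onto the words in $I$ of weight $\beta$. The words $\wh\bi$ form
one type, denoted by $\sigma_0$. Let $\wh V^\sigma_\beta$ be the span of the vectors $F_\bx\wh u$ with $\bx$ of type $\sigma$.

\begin{lem}\label{type}
We have $\wh V_{\wh\lambda-\wh\beta}=\bigoplus_\sigma\wh V_\beta^\sigma$. For each $\sigma$, the rule
$F_\bx\wh u\mapsto F_{p(\bx)}u$ defines an isomorphism $\wh V^\sigma_\beta\to V_{\lambda-\beta}$.
\end{lem}
\textbf{Proof.}
By (V1) for $\wh\g$, the linear relations among the $F_\bx\wh u$ are spanned by the elements of weight $\wh\beta$ of the form
$$F_{\mathbf a}S_{xy}F_{\mathbf b}\qquad\text{or}\qquad F_{\mathbf a}f_x^{\wh\alpha_x^\vee(\wh\lambda)+1},$$
where $S_{xy}$ is the Serre element of weight $(1-\wh a_{xy})\wh\alpha_x+\wh\alpha_y$. An imaginary letter occurs at most once
in a word of weight $\wh\beta$. So if $x$ is imaginary, the first kind occurs only when $\wh a_{xy}=0$; in this case
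$p(x)\ne p(y)$ and $S_{xy}$ is a commutator. Likewise, the second kind occurs only when $\alpha_{p(x)}^\vee(\lambda)=0$.
If $x$ is real, then $S_{xy}$ has the same coefficients as the Serre element for $(x,p(y))$ in (V1).

None of these relations changes the relative order of two copies of the same imaginary index. Hence each involves
words of a single type, and the direct sum decomposition follows. Moreover, the list just obtained shows that $p$
maps the relations of type $\sigma$ onto the spanning relations of weight $\beta$ that (V1) gives for $V$. \qed

\vspace{2mm}
Define $\Psi$ on $V_{\lambda-\beta}$ to be the inverse of this isomorphism for $\sigma=\sigma_0$. Then
$\Psi(F_\bi u)=F_{\wh\bi}\wh u$, and $\Psi$ is injective because $\beta\mapsto\wh\beta$ is.

\subsection{Proof of Theorem \ref{thm1}}
Let $j\in I^{re}$. Clearly $\Psi$ commutes with $f_j$. For a word $\bx=(x_l,\ldots,x_1)$, we have
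\begin{equation}\label{ej}
e_jF_\bx\wh u=\sum_{s:\,x_s=j}\Bigl[\alpha_j^\vee(\lambda)-\sum_{t<s}a_{j,p(x_t)}\Bigr]_j\,
f_{x_l}\cdots f_{x_{s+1}}f_{x_{s-1}}\cdots f_{x_1}\wh u,
\end{equation}
and the same formula holds in $V$. So $\Psi$ is a homomorphism of modules over the copy of $U_q(\mathfrak{sl}_2)$
attached to $j$, and therefore commutes with $\tilde f_j$.

Next let $i\in I^{im}$, $v\in V_{\lambda-\beta}$ and $x:=(i,c_i+1)$. Then $e_x\Psi(v)=0$, since $\wh\alpha_x$ does not occur in $\wh\beta$. Hence
\begin{equation}\label{imag}
\Psi(\tilde f_iv)=\Psi(f_iv)=f_x\Psi(v)=\tilde f_x\Psi(v).
\end{equation}
By induction, we obtain $\Psi(\widetilde F_\bi u)=\widetilde F_{\wh\bi}\wh u$.

We now compare the lattices. Let $\bx$ be a plain word. We claim that $\widetilde F_\bx\wh u$ lies in the span of those $F_\by\wh u$ for
which $\by$ has the same sequence of imaginary letters as $\bx$. Indeed, by (\ref{ej}) such a span is stable under $e_j$ and $f_j$, and
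hence under $\tilde f_j$, for real $j$. For an imaginary letter $x$ outside the sequence, $e_x$ kills the span, so
$\tilde f_x=f_x$ on it. The claim follows by induction on the length of $\bx$.

In particular, if $\bx$ has weight $\wh\beta$ and type $\sigma$, then $\widetilde F_\bx\wh u\in\wh V_\beta^\sigma$.
These vectors span $\wh L_{\wh\lambda-\wh\beta}$, and those of type $\sigma_0$ span $\Psi(L_{\lambda-\beta})$.
By Lemma \ref{type}, $\Psi(L_{\lambda-\beta})$ is therefore a direct summand of $\wh L_{\wh\lambda-\wh\beta}$.
So $\Psi$ induces an injection $L/qL\to\wh L/q\wh L$, and this maps $B$ into $\wh B$ by (V3).

Finally, $\Psi$ commutes with the bar involutions and maps $V^{\mathbf A}$ into $\wh V^{\mathbf A}$. Thus $\Psi(G(b))$ is
a bar-invariant element of $\wh V^{\mathbf A}\cap\wh L$ with class $\Psi b$. By (V4), it equals $\wh G(\Psi b)$. \qed

\section{Demazure modules for generalized Kac--Moody algebras}
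\subsection{Definition and examples}
It is convenient to allow words that are not reduced. For $\bi=(i_l,\ldots,i_1)$, let $V_\bi$ be the
right-hand side of (\ref{def}). Let $B_\bi\subset B$ be the set of nonzero classes of the vectors
$\tilde f_{i_l}^{n_l}\cdots\tilde f_{i_1}^{n_1}u$, with the same range of exponents. Define $V_\bi^\circ$ and $B_\bi^\circ$
in the same way, but with $n_s=1$ at every imaginary position. Then
\begin{equation}\label{union}
V_\bi=\sum_\bk V_\bk^\circ,\qquad B_\bi=\bigcup_\bk B_\bk^\circ,
\end{equation}
where $\bk$ runs over the subwords of $\bi$. By (\ref{comm}) and (V2), each $V_\bi$ is a finite-dimensional $U^+$-submodule.

The following examples exhibit the two obstructions mentioned in \S1.

\begin{ex}\label{ex1}\upshape
Let $I^{re}=\{j\}$, $I^{im}=\{i\}$, $a_{ij}=a_{ji}=-1$, and $\alpha_i^\vee(\lambda)=\alpha_j^\vee(\lambda)=1$.
For $w=r_jr_ir_j$, we have $w\lambda=\lambda-2\alpha_i-2\alpha_j$. The vector $f_i^2u\ne0$ is killed by $e_j$, and its weight
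$\xi$ satisfies $\alpha_j^\vee(\xi)=3$. So it is a multiple of $e_j^2f_j^2f_i^2u$, and lies in $U^+V_{w\lambda}$.
However, $r_j\xi=w\lambda-\alpha_j$ is not a weight of $U^+V_{w\lambda}$. The character of this module is thus not
$r_j$-invariant, and is not in the image of $\D_j$, although the reduced expression for $w$ begins with $r_j$.
\end{ex}

\begin{ex}\label{ex2}\upshape
Let $i\in I^{im}$ and $\alpha_i^\vee(\lambda)>0$. There is no additive operator $T$ on $\mathbb{Z}[P]$ such that
$\ch V_{r_iw}(\mu)=T(\ch V_w(\mu))$ for all $w\in\W$ and $\mu\in P^+$. Indeed, taking $w=1$ with $\mu=\lambda$ and with
$\mu=\lambda-\alpha_i\in P^+$ would give
$$T(e^\lambda+e^{\lambda-\alpha_i})=e^\lambda+2e^{\lambda-\alpha_i}+e^{\lambda-2\alpha_i}.$$
This is not $\ch V_{r_i^2}(\lambda)$, since $\dim V_{\lambda-\alpha_i}=1$.
\end{ex}

\subsection{The map $\kappa$}
Let $P(\bi)$ be the set of weights $\wh\lambda-\gamma$ such that, for every imaginary letter $x$ of $\wh\bi$, the coefficient of
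$\wh\alpha_x$ in $\gamma$ is $1$. Each such $x$ occurs once in $\wh\bi=(x_l,\ldots,x_1)$. So the monomial
$f_{x_l}^{n_l}\cdots f_{x_1}^{n_1}\wh u$ has its weight in $P(\bi)$ exactly when all its imaginary exponents equal $1$.
Theorem \ref{thm1} therefore gives
\begin{equation}\label{circ}
\Psi(V_\bi^\circ)=\bigoplus_{\mu\in P(\bi)}(\wh V_{\wh\bi})_\mu,\qquad
\Psi(B_\bi^\circ)=\{b\in\wh B_{\wh\bi}\mid\wt b\in P(\bi)\}.
\end{equation}

\begin{lem}\label{key}
For each $b\in B$, there is a unique $\kappa(b)\in\W$ such that $\wh{\kappa(b)}=\wh\kappa(\Psi b)$. It has the following properties.
\begin{itemize}
\item[(1)] For $i\in I^{im}$, the number $c_i(\kappa(b))$ is the coefficient of $\alpha_i$ in $\lambda-\wt b$.
\item[(2)] If $b\in B_\bi^\circ$, then $\kappa(b)\in\W(\bi)$.
\item[(3)] If $R_\bk=\kappa(b)$, then $b\in B_\bk^\circ$.
\end{itemize}
\end{lem}
\textbf{Proof.}
Choose any $\bi$ with $b\in B_\bi^\circ$; one exists by (V3). By (\ref{circ}) and Proposition \ref{KM}\,(1), the element
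$\wh\kappa(\Psi b)$ is represented by a subword $\by$ of $\wh\bi$, and $\Psi b\in\wh B_\by$. Since $\wt\Psi b\in P(\bi)$, the word $\by$
must retain every imaginary letter of $\wh\bi$. Hence $\by=\wh\bk$, where $\bk$ is obtained from $\bi$ by deleting real letters only.
So $\kappa(b):=R_\bk$ is as required, and it is unique by Lemma \ref{cox}\,(1). This also proves (1) and (2).

If $\bk$ is any word for $\kappa(b)$, then $\Psi b\in\wh B_{\wh\bk}$ by Proposition \ref{KM}\,(1), and
$\wt\Psi b\in P(\bk)$ by (1). Now (3) follows from (\ref{circ}) and the injectivity of $\Psi$. \qed

\begin{prop}\label{based}
For every word $\bi$, we have $V_\bi=\bigoplus_{b\in B_\bi}\K G(b)$ and $B_\bi=\kappa^{-1}(\W(\bi))$.
\end{prop}
\textbf{Proof.}
By (\ref{circ}) and Proposition \ref{KM}\,(1), the space $\Psi(V_\bk^\circ)$ is spanned by the elements
$\wh G(\Psi b)=\Psi(G(b))$ with $b\in B_\bk^\circ$. Hence $V_\bk^\circ$ is spanned by the $G(b)$ with $b\in B_\bk^\circ$, and
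(\ref{union}) gives the first equality. The second follows from (\ref{union}) and Lemma \ref{key}\,(2), (3). \qed

\subsection{Atoms}
For $v\in\W$, set $B^v:=\kappa^{-1}(v)$. In analogy with the keys and Demazure atoms that go back to
Lascoux and Sch\"utzenberger ([\textbf{LS}]), we call $B^v$ an \textit{atom}. The character of a subset $X\subset B$ is
$\ch X:=\sum_{b\in X}e^{\wt b}$.

Let $j\in I^{re}$. The map $\Psi$ sends $j$-strings of $B$ onto $j$-strings of $\wh B$. So Proposition \ref{KM}\,(2),
Lemma \ref{cox}\,(1) and (\ref{lift}) show that every $j$-string $S=\{b_0,\ldots,b_n\}$ of $B$, with $y:=\kappa(b_0)$, satisfies
\begin{equation}\label{string}
\ell(r_jy)>\ell(y),\qquad\kappa(b_1)=\cdots=\kappa(b_n)\in\{y,r_jy\}.
\end{equation}
Since $n=\alpha_j^\vee(\wt b_0)$, we also have
\begin{equation}\label{sl2}
\D_j(e^{\wt b_0})=\ch S=\D_j(\ch S).
\end{equation}

\begin{prop}\label{atom}
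If $k\in I$ and $v\in\W$ satisfy $\ell(r_kv)>\ell(v)$, then $\ch B^{r_kv}=\oD_k(\ch B^v)$.
\end{prop}
\textbf{Proof.}
\underline{Case 1: $k=j\in I^{re}$.}
Let $S$ be a $j$-string that meets $B^v\cup B^{r_jv}$. In (\ref{string}) we then have $\{y,r_jy\}=\{v,r_jv\}$, and
comparing lengths gives $y=v$. Hence $S\subset B^v\cup B^{r_jv}$, and $S\cap B^v$ is either $\{b_0\}$ or $S$.
Summing (\ref{sl2}) over these strings, we obtain $\D_j(\ch B^v)=\ch B^v+\ch B^{r_jv}$.

\underline{Case 2: $k=i\in I^{im}$.}
We first show that
\begin{equation}\label{kappaf}
\kappa(\tilde f_ib)=r_i\kappa(b)\qquad\text{whenever }\tilde f_ib\ne0 .
\end{equation}
Put $y:=\kappa(b)$ and $x:=(i,c_i(y)+1)$. By Lemma \ref{key}\,(1) and (\ref{imag}), the element $\Psi b$ is the top of its $x$-string,
and $\Psi(\tilde f_ib)=\tilde f_x\Psi b$. By Proposition \ref{KM}\,(2) and (\ref{lift}), $\kappa(\tilde f_ib)$ is $y$ or $r_iy$.
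Lemma \ref{key}\,(1) excludes $y$, which proves (\ref{kappaf}).

By Lemma \ref{key}\,(3), every element of $B^{r_iv}$ has the form $\tilde f_ib$. Then $r_i\kappa(b)=r_iv$, and so $\kappa(b)=v$.
Thus $B^{r_iv}=\tilde f_iB^v\setminus\{0\}$, and the assertion follows from (V3). \qed

\subsection{A recursion for the characters}
Put $\chi_\bi:=\ch V_\bi$, and let $i\in I^{im}$. If $i$ occurs in $\bi$, write $\bi=\mathbf a\,i\,\mathbf b$, where
the displayed $i$ is the leftmost one. Let $\mathbf a^\perp$ be the subword of $\mathbf a$ formed by the letters $k$ with $a_{ik}=0$, and set
$\partial_i\bi:=\mathbf a^\perp\mathbf b$. If $i$ does not occur in $\bi$, we interpret $\chi_{\partial_i\bi}$ as $0$.
The second formula below is modeled on the familiar recursion that counts the distinct subwords of a word.

\begin{prop}\label{rec}
For every word $\bi$, every $j\in I^{re}$ and every $i\in I^{im}$, we have
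$$\chi_{j\bi}=\D_j(\chi_\bi),\qquad\chi_{i\bi}=\chi_\bi+\oD_i(\chi_\bi-\chi_{\partial_i\bi}).$$
\end{prop}
\textbf{Proof.}
The set $\W(\bi)$ is closed downward, and $y\preceq r_jy$ in (\ref{string}). So, by Proposition \ref{based}, a $j$-string that meets
$B_\bi$ does so in its top or in the whole string. The union of these strings is $B_{j\bi}$, and (\ref{sl2}) gives the first formula.

Set $X:=\{v\in\W\mid r_iv\in\W(\bi)\}$. Then $\W(i\bi)$ is the disjoint union of $\W(\bi)$ and $r_i(\W(\bi)\setminus X)$.
If $i$ does not occur in $\bi$, then $X$ is empty. By Propositions \ref{based} and \ref{atom}, it remains to show that otherwise
$X=\W(\partial_i\bi)$, which is a subset of $\W(\bi)$.

The inclusion $\W(\partial_i\bi)\subset X$ holds because $r_i$ commutes with the letters of $\mathbf a^\perp$.
Conversely, let $v\in X$, and let $\bk$ be a subword of $\bi$ that is a reduced word for $r_iv$. By Lemma \ref{cox}\,(2), $\bk$ is connected by
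moves to a word beginning with $i$. Moves preserve the property that every letter $k$ to the left of the leftmost $i$ has
$a_{ik}=0$. Hence $\bk=\bk'\,i\,\bk''$, where $\bk'$ consists of such letters and does not contain $i$. Cancelling $r_i$, we get
$v=R_{\bk'\bk''}$. The letters of $\bk$ that are taken from $\mathbf a$ all belong to $\bk'$. The leftmost $i$ of $\bi$, if it is used
in $\bk$ at all, is the leftmost $i$ of $\bk$. So $\bk'\bk''$ is a subword of $\mathbf a^\perp\mathbf b$. \qed

\section{Proofs of main results}
\subsection{Proof of Theorem \ref{thm2}}
Let $\bi$ be a reduced word for $w$. Then $V_w(\lambda)=V_\bi$ is a finite-dimensional $U^+$-submodule by \S4.1, and
$\W(\bi)=\{v\mid v\preceq w\}$ by \S2.3. Proposition \ref{based} now gives the stated basis, which does not depend on $\bi$. \qed

\begin{cor}
We have $V(\lambda)=\sum_{w\in\W}V_w(\lambda)$. If $v\preceq w$, then $V_v(\lambda)\subset V_w(\lambda)$. For all $v,w\in\W$, the intersection
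$V_v(\lambda)\cap V_w(\lambda)$ is the sum of the $V_y(\lambda)$ with $y\preceq v$ and $y\preceq w$.
\end{cor}

\subsection{Proof of Theorem \ref{thm3}}
Proposition \ref{based} for the empty word gives $\ch B^1=e^\lambda$. By Proposition \ref{atom} and induction on $\ell(v)$, we obtain
$\ch B^v=\oD_v(e^\lambda)$ for every reduced expression of $v$. Together with Theorem \ref{thm2}, this proves (1).

We turn to (2). Suppose that $i\in I^{im}$ does not occur in a word $\bi$, and let $i^a\bi$ denote $\bi$ with $a$ letters $i$ prefixed.
Then $\W(i^a\bi)$ is the union of the sets $r_i^m\W(\bi)$ for $0\le m\le a$, and these are disjoint because $c_i$ separates them.
By Propositions \ref{based} and \ref{atom},
$$\chi_{i^a\bi}=\sum_{m=0}^a\oD_i^{\,m}(\chi_\bi)=\D_i^{(a)}(\chi_\bi).$$
The last equality holds because $\alpha_i^\vee(\mu-m\alpha_i)\ge\alpha_i^\vee(\mu)\ge0$ for every weight $\mu$ of $V$.
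If $i_1,\ldots,i_k$ are distinct, this identity and the first formula of Proposition \ref{rec} yield (\ref{prod}).

Now suppose that $i_s=i$ for exactly $N\ge2$ values of $s$, and that $\alpha_i^\vee(\lambda)>0$. Consider the terms $e^{\lambda-\beta}$
in which the imaginary simple roots contribute exactly $\alpha_i$ to $\beta$. On the right-hand side of (\ref{prod}), these terms add up to
$$\sum_{s:\,i_s=i}\D_{w_k}\cdots\D_{w_s}\,\oD_i\,\D_{w_{s-1}}\cdots\D_{w_0}(e^\lambda).$$
By Proposition \ref{rec}, each summand is the corresponding part of $\chi_\bk$ for a word $\bk$ whose only imaginary letter is a single $i$.
Since $V_\bk$ contains $V_{\lambda-\alpha_i}=\K f_iu\ne0$, the coefficient of $e^{\lambda-\alpha_i}$ in each summand is $1$.
So this coefficient is $N$ on the right-hand side of (\ref{prod}), while it is $1$ on the left-hand side. \qed

\begin{ex}\upshape
Take the data of Example \ref{ex1}, with $w=r_ir_jr_i$. Put $x:=e^{-\alpha_j}$ and $y:=e^{-\alpha_i}$. The elements $v\preceq w$ are
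$1$, $r_j$, $r_i$, $r_ir_j$, $r_jr_i$, $r_i^2$, $w$. In this order, their atoms give
$$e^{-\lambda}\ch V_w(\lambda)=1+x+y+xy+(x+x^2)y+y^2+(x+x^2)y^2 .$$
Thus $\dim V_w(\lambda)=9$, whereas the coefficients of $\D_i^{(1)}\D_j\D_i^{(1)}(e^\lambda)$ add up to $10$.
\end{ex}

\subsection{Proof of Theorem \ref{thm4}}
Call a subspace of $V$ \textit{based} if it is spanned by global basis elements. For $\eta\in P$, set
$V_{\ge\eta}:=\bigoplus_{\xi\in\eta+Q^+}V_\xi$; this is a based $U^+$-submodule. For $j\in I^{re}$ and a sum $X$ of subspaces of weight spaces, set
$\F_jX:=\sum_{n\ge0}f_j^nX$. Using (\ref{comm}) in both directions, we see that
\begin{equation}\label{swap}
U^+\F_jX=\F_jU^+X .
\end{equation}
We also use the following result of Kashiwara ([\textbf{Kas1}]; see [\textbf{Kas3}, \S2.8]). In an integrable $U_q(\mathfrak{sl}_2)$-module with a
global basis, if an $e$-stable subspace $X$ is spanned by global basis elements, then so is $\sum_nf^nX$. Applying this to
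$\Psi(X)\subset\wh V$ and using Theorem \ref{thm1}, we obtain:
\begin{equation}\label{kas}
\text{if $X$ is a based $U^+$-submodule of $V$, then $\F_jX$ is based.}
\end{equation}

\noindent\underline{Case (a).}
We show that $U^+V_\nu=V_{\ge\nu}$ for every dominant weight $\nu$ of $V$. Let $\xi=\nu+\beta$ be a weight of $V$, where
$\beta=\sum b_k\alpha_k\in Q^+$ is nonzero, and let $J:=\{k\mid b_k>0\}$. By (\ref{surj}) and induction on the height of $\beta$,
it suffices to find $k\in J$ with $\alpha_k^\vee(\xi)>0$.

Suppose that there is none. Then $\alpha_k^\vee(\beta)\le0$ for $k\in J$, because $\nu$ is dominant; this inequality is automatic for $k\notin J$.
Set $h:=\sum b_kd_k\alpha_k^\vee$ and $\gamma:=\lambda-\xi\in Q^+$. For all $k$ we have $h(\alpha_k)=d_k\alpha_k^\vee(\beta)\le0$. Therefore
$$0\ge h(\xi)=h(\lambda)-h(\gamma),\qquad h(\lambda)\ge0,\qquad h(\gamma)\le0,$$
and so $h(\lambda)=h(\gamma)=0$. This means that $\alpha_k^\vee(\lambda)=0$ for $k\in J$, and that $a_{km}=0$ whenever $k\in J$, $m\notin J$
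and $\alpha_m$ occurs in $\gamma$. Hence, in any monomial $F_\bi$ with $\bi$ of weight $\beta+\gamma$, the rightmost factor $f_k$ with $k\in J$
commutes with all factors to its right, and it kills $u$. So $V_\nu=0$, a contradiction.

\vspace{2mm}
\noindent\underline{Case (b).}
We show that $U^+V_{v\nu}$ is based for all $v\in\W_{re}$, by induction on $\ell(v)$. For $v=1$ this is Case (a). Let $j\in I^{re}$ with
$\ell(r_jv)>\ell(v)$. Under the Kac--Moody Levi subalgebra corresponding to $I^{re}$, the space $V_\nu$ generates a direct sum of $\dim V_\nu$
irreducible modules of highest weight $\nu$. Since $\dim V_{v\nu}=\dim V_\nu$, the space $V_{v\nu}$ is spanned by their extremal vectors of weight $v\nu$.
Thus $e_jV_{v\nu}=0$, and $\F_jV_{v\nu}=\sum_ne_j^nV_{r_jv\nu}$. By (\ref{swap}),
$$U^+V_{r_jv\nu}=U^+\F_jV_{v\nu}=\F_jU^+V_{v\nu},$$
which is based by (\ref{kas}) and the induction hypothesis.

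\vspace{2mm}
\noindent\underline{Case (c).}
By Case (a), we may assume that $I^{re}=\{j\}$, that $\alpha_j^\vee(\mu)<0$, and that $\nu=r_j\mu$. We first prove that
\begin{equation}\label{climb}
(U^+V_{\eta-\alpha_j})_\xi\subset U^+V_\eta\qquad\text{if }\eta\in P,\ \alpha_j^\vee(\eta)<0\text{ and }\xi\in\eta+Q^+ .
\end{equation}
We use induction on the height of $\xi-\eta$. The left-hand side is the sum over $k\in I$ of the spaces $(U^+e_kV_{\eta-\alpha_j})_\xi$,
and the term $k=j$ lies in $U^+V_\eta$. Consider a nonzero term with $k$ imaginary, and put $\eta':=\eta+\alpha_k$. Then $\xi\in\eta'+Q^+$ and
$\alpha_j^\vee(\eta')<0$. By induction, this term lies in $U^+V_{\eta'}$; in particular, $\eta'$ is a weight of $V$.

We check that $\alpha_k^\vee(\eta')>0$. Since $e_kV_{\eta-\alpha_j}\ne0$, (V2) gives $\alpha_k^\vee(\eta'-\alpha_j)>0$, which settles the case $a_{kj}=0$.
If $a_{kj}\ne0$, note that $\alpha_j$ occurs in $\lambda-\eta'$ because $\alpha_j^\vee(\eta')<0$; hence $\alpha_k^\vee(\eta')\ge-a_{kj}>0$.
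Now (\ref{surj}) gives $V_{\eta'}=e_kV_\eta$, and (\ref{climb}) follows.

Set $M:=\F_jV_{\ge\nu}$. This is based by (\ref{kas}), and $M=U^+\F_jV_\nu$ by Case (a) and (\ref{swap}).
Every irreducible $U_q(\mathfrak{sl}_2)$-summand that has the weight $\nu$ also has the weight $\mu=r_j\nu$, and conversely. It follows that
$$V_\mu\subset\F_jV_\nu\subset\sum_{t\ge0}U^+V_{\mu-t\alpha_j}.$$
The first inclusion gives $U^+V_\mu\subset M\cap V_{\ge\mu}$. The second, with repeated use of (\ref{climb}), gives the reverse inclusion.
Hence $U^+V_\mu=M\cap V_{\ge\mu}$ is an intersection of based subspaces, and so it is based. \qed

\end{document}
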